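\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{examp}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{A short proof of geometric consistency for continuous nearest neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For data sampled from a density $q$ on a compact $m$-dimensional manifold, Berry and Sauer identified $q^{-1/m}$ as the only bandwidth function whose unweighted graph Laplacian converges spectrally to a Laplace-Beltrami operator. A short, self-contained proof of their theorem is given. It rests on one application of the Cauchy-Schwarz inequality, which bounds the gradient of a local average of a vector by its graph energy at a single vertex. The factor in this bound only needs to be bounded and to converge at each interior point, so curvature, boundary and variation of the bandwidth require no analysis. The proof applies to $C^1$ manifolds with boundary and continuous densities, and to bandwidths computed from nearest neighbors.
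\end{abstract}

\maketitle

\section{Introduction}

A graph built on a point cloud is useful for geometry when its Laplacian approximates that of the underlying manifold. For an unweighted graph, the only freedom is to decide which pairs of points are joined. Berry and Sauer \cite{BS} let the joining distance vary with a bandwidth function $\rho$. Their main theorem \cite[Theorem 2]{BS} says that on a compact manifold the spectral limit is a Laplace-Beltrami operator only for the \emph{continuous $k$-nearest neighbors} (CkNN) choice $\rho\propto q^{-1/m}$, and that the resulting graph recovers the connected components.

The difficulty lies in spectral convergence, for which \cite{BS} combines bias and variance expansions with theorems from the literature. There are two main variational routes to such theorems. One compares Rayleigh quotients through a pair of discretization and interpolation maps, using Riemannian comparison geometry to control the errors uniformly \cite{BIK,GGHS,CG}. The other combines optimal matching estimates with $\Gamma$-convergence and compactness theorems for nonlocal functionals \cite{GS}. Both pass through a third object, a nonlocal energy on the manifold.

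In this article we compare the graph and the manifold directly, one point at a time. Let $e_i(u)$ be the energy of a vector $u$ on the edges at vertex $i$. We form a local average $v$ of $u$ such that
\[
|\nabla v(x)|^2\le b_N(x)\,e_i(u)
\]
for a vertex $i$ next to $x$. The factor $b_N$ is bounded, so Rellich's theorem gives compactness. It converges to the sharp value at each interior point, so dominated convergence gives the sharp energy bound. No uniform asymptotics are needed, and the only probabilistic tool is the Chernoff bound for a binomial variable. The price is that we obtain no rate of convergence; the theorem asserts none.

We describe the graphs in Section \ref{sec:graphs}. In Section \ref{sec:unique} we state the theorem and deduce it from spectral convergence. Spectral convergence is proved in Section \ref{sec:conv}, which also identifies the ideas taken from earlier work. We conclude in Section \ref{sec:concl}.

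\section{Unweighted graphs with variable bandwidth}\label{sec:graphs}

We first fix the construction, and then the sense in which it converges.

\subsection{The construction}
The following hypotheses require less smoothness than those of \cite{BS}.

\begin{assum}\label{A}
The set $\M\subset\R^d$ is a compact $C^1$ submanifold of dimension $m\ge1$, possibly disconnected and possibly with boundary, with induced metric $g$ and volume $dV$. The functions $q,\rho$ are positive and continuous on $\M$, and $x_1,x_2,\dots$ are independent samples of the probability measure $d\mu=q\,dV$. The scale $\delta=\delta_N$ satisfies
\[
\delta\to0,\qquad n/\log N\to\infty,\qquad\text{where } n:=N\delta^m .
\]
\end{assum}

The theorem in \cite{BS} does not prescribe $\delta$. Our range is the usual one above the connectivity scale $(\log N/N)^{1/m}$, as in \cite{CG}, and includes the power laws recommended in \cite{BS} for $m<6$. We do not treat $n\asymp\log N$, where the conclusion fails for small constants because of isolated vertices \cite{Penrose}.

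The multi-scale graph of \cite{BS} on $x_1,\dots,x_N$ is defined by
\begin{equation}\label{graph}
i\sim j\quad\Longleftrightarrow\quad |x_i-x_j|<\delta\rho_{ij},
\end{equation}
with $\rho_{ij}=\sqrt{\rho(x_i)\rho(x_j)}$. We allow $i\sim i$, which does not affect the Laplacian. Only two properties of the symmetric array $\rho_{ij}$ will be used:
\begin{enumerate}
\item[(T1)] There is $\kappa>0$ such that $\kappa\le\rho_{ij}\le1/\kappa$ for all large $N$.
\item[(T2)] For each interior point $x$ and each sequence $r_N\to0$, we have $\rho_{ij}\to\rho(x)$ uniformly over $x_i,x_j\in B(x,r_N)$.
\end{enumerate}
Here $B(x,r)$ is the open Euclidean ball. We admit any symmetric array with these properties, even one depending on the whole sample.

Let $\omega$ be the volume of the unit ball in $\R^m$ and put $\sigma=\omega/(m+2)$. With $W$ the adjacency matrix and $D$ the degree matrix, the scaled unnormalized Laplacian is $L_N=2(\sigma n\delta^2)^{-1}(D-W)$. In the inner product $\langle u,u'\rangle_N=N^{-1}\sum_iu_iu_i'$ its energy is
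\[
\E_N(u):=\langle u,L_Nu\rangle_N=\frac1N\sum_ie_i(u),\qquad
e_i(u):=\frac1{\sigma n\delta^2}\sum_{j\sim i}(u_j-u_i)^2 .
\]
Write $\lambda_1^N\le\lambda_2^N\le\cdots$ for its eigenvalues. A continuous function $\phi$ is identified with the vector $(\phi(x_i))_i$ when convenient.

\subsection{Spectral consistency}
Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and set
\[
a=q\rho^{m+2},\qquad \E(f)=\int a\,|\nabla f|^2\,d\mu\quad(f\in H^1(\M)).
\]
This form defines the operator $\cL f=-q^{-1}\operatorname{div}(q^2\rho^{m+2}\nabla f)$ on $L^2(\mu)$, with Neumann conditions on the boundary. It is the operator $\cL_{q,\rho}$ of \cite{BS}. Likewise, the Laplace-Beltrami operator $\Delta_\gamma$ of a continuous metric $\gamma$ is defined by the form $\int|df|_\gamma^2\,dV_\gamma$, $f\in H^1(\M)$, on $L^2(dV_\gamma)$.

We use the following textbook facts. The boundary is a null set, and $cr^m\le\mu(B(x,r))\le Cr^m$ for $x\in\M$ and $0<r\le1$. Restrictions of smooth functions on $\R^d$ are dense in $H^1(\M)$, and $H^1(\M)$ embeds compactly in $L^2(\mu)$ (Rellich). Hence $\cL$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots\to\infty$ given by the min-max principle, and its kernel consists of the locally constant functions. The same holds for $\Delta_\gamma$. Throughout, $c$ and $C$ are positive constants independent of $N$ and $x$.

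\begin{Def}\label{def}
Vectors $u^N\in\R^N$ \emph{converge} to $f\in L^2(\mu)$ if $\|u^N-\phi\|_N\to\|f-\phi\|$ for every continuous $\phi$. We say that $L_N$ \emph{converges spectrally} to $A$ if $\lambda_\ell^N\to\lambda_\ell(A)$ for every $\ell$ and, for any choice of orthonormal eigenvectors $u_\ell^N$, every subsequence has a further subsequence along which each $u_\ell^N$ converges to an eigenfunction $f_\ell$ of $A$ with eigenvalue $\lambda_\ell(A)$.
\end{Def}

Letting $\phi$ approach $f$ shows that the limit of a sequence of vectors is unique. When $f$ is continuous, the choice $\phi=f$ gives $N^{-1}\sum_i(u_i^N-f(x_i))^2\to0$.

\section{Uniqueness of the consistent bandwidth}\label{sec:unique}

In this section we prove the theorem of Berry and Sauer, using the fact (Theorem \ref{conv} below) that almost surely $L_N$ converges spectrally to $\cL$, with limits $f_\ell$ that form an orthonormal basis of $L^2(\mu)$.

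\begin{thm}[Uniqueness and consistency of CkNN]\label{main}
Under Assumption \ref{A}, the following hold almost surely for the graph \eqref{graph}.
\begin{enumerate}
\item[(a)] If $q\rho^m$ is constant on each component of $\M$, then $L_N$ converges spectrally to the Laplace-Beltrami operator of $g/a$. For $\rho=q^{-1/m}$ this metric is $q^{2/m}g$, and its volume measure is $\mu$.
\item[(b)] If $L_N$ converges spectrally to $\Delta_\gamma$ for some continuous Riemannian metric $\gamma$ on $\M$, then $q\rho^m$ is constant on each component and $\gamma=g/a$.
\item[(c)] For all large $N$, the components of the graph are exactly the intersections of the sample with the components of $\M$.
\end{enumerate}
\end{thm}

Thus $\rho=q^{-1/m}$ is unique up to the unavoidable freedom of rescaling $\delta$ on each component. We do not assume in (b) that $\gamma$ is conformal to $g$.

\begin{proof}
The metric $\gamma=g/a$ satisfies
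\begin{equation}\label{metric}
|df|_\gamma^2=a|\nabla f|^2,\qquad dV_\gamma=a^{-m/2}\,dV=(q\rho^m)^{-(m+2)/2}\,d\mu .
\end{equation}
If the last density is constant on each component, it cancels from the eigenvalue equation and $\Delta_\gamma=\cL$. This proves (a).

For (b), write $dV_\gamma=w\,d\mu$. By uniqueness of limits, there is an orthonormal basis $(f_\ell)$ of $L^2(\mu)$ consisting of eigenfunctions of both $\cL$ and $\Delta_\gamma$, with the same eigenvalues. Thus
\begin{equation}\label{weak}
\int\langle df_\ell,d\phi\rangle_\gamma\,w\,d\mu=\lambda_\ell\int f_\ell\,\phi\,w\,d\mu\qquad(\phi\in H^1).
\end{equation}
Taking $\phi=1$ shows that $w$ is orthogonal to every $f_\ell$ with $\lambda_\ell>0$. So $w\in\ker\cL$, that is, $w$ is locally constant. Replacing $\phi$ by $\phi/w$ in \eqref{weak} now gives $\int\langle df_\ell,d\phi\rangle_\gamma\,d\mu=\E(f_\ell,\phi)$. The eigenfunctions span a dense subspace of $H^1$, so
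\[
\int Q(df)\,d\mu=0\quad(f\in H^1),\qquad\text{where } Q(df):=|df|_\gamma^2-a|\nabla f|^2 .
\]
For smooth $\chi$ and linear $\theta$ on $\R^d$ we have
\[
Q(d(\chi\cos\theta))+Q(d(\chi\sin\theta))-Q(d\chi)=\chi^2Q(d\theta).
\]
Integrating and varying $\chi$ gives $Q(d\theta)=0$ everywhere. Every covector has the form $d\theta$, so $\gamma=g/a$. By \eqref{metric}, $q\rho^m$ is locally constant along with $w$.

For (c), let $\M$ have $K$ components. For large $N$ each contains a sample point, and by (T1) no edge joins two of them. Since $\lambda_{K+1}^N\to\lambda_{K+1}>0$, the graph eventually has at most $K$ components. The two partitions therefore agree.
\end{proof}

A different scalar normalization of $D-W$ cannot evade (b). Comparing the eigenvalues of index $K+1$ shows that the ratio of the two normalizations would have a positive finite limit, which only rescales $\gamma$. On the other hand, eigenvectors cannot be omitted from Definition \ref{def}.

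\begin{examp}
Take $\M=[1,2]$, $q(t)=2/t^2$ and $\rho=q^{-1/3}$, so that $\cL f=-f''+2f'/t$. For $\lambda>0$, the Darboux substitutions $y=f'/t$ and $f=ty'-y$ exchange the nonzero Neumann solutions of $\cL f=\lambda f$ with the nonzero Dirichlet solutions of $-y''=\lambda y$. Hence $\cL$ has eigenvalues $0,\pi^2,4\pi^2,\dots$, as does the Neumann Laplacian of the interval, although $q\rho$ is not constant.
\end{examp}

\section{Convergence of the graph spectrum}\label{sec:conv}

The proof has three parts: a law of large numbers in small balls, two pointwise estimates for $e_i$, and the min-max principle.

Several ingredients come from earlier work. The limiting operator was found by pointwise analysis in \cite{THJ,BH}. The closest predecessor of our argument is that of Burago, Ivanov and Kurylev \cite{BIK}, to whom we owe the kernel $(1-|z|^2)_+$ and the observation that Cauchy-Schwarz applied to its gradient yields the sharp constant. Their method was carried over to random samples in \cite{GGHS}, and to $k$-nearest neighbor graphs on closed manifolds in \cite{CG}. Lemma \ref{cells} is a form of the device used in \cite{CG} to avoid optimal matching theorems. Averaging with this kernel directly over the sample appears in \cite{Aino,Inagaki}. Deducing spectral convergence from compactness and lower semicontinuity follows \cite{GS}, and obtaining compactness by smoothing is familiar from \cite{BBM}. For boundaries, Lu \cite{Lu} modifies the graph using reflected geodesics, while Dias and Tewodrose \cite{DT} treat deterministic averaging operators.

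What we add is the pointwise formulation in Lemma \ref{lower}, in which all the geometry is contained in one bounded factor that is never estimated sharply except in the limit at a fixed interior point. This removes the nonlocal energy, the exponential map and curvature estimates, the discretization map and its approximate inverse, and any separate treatment of the boundary.

\subsection{Local averages}
Put $h=(\delta^m\log N/N)^{1/(2m)}$, so that $h/\delta\to0$ and $Nh^m/\log N\to\infty$.

\begin{lem}[Assigning a vertex to each point]\label{cells}
Almost surely, for all large $N$ there is a Borel map $T=T_N:\M\to\{1,\dots,N\}$ such that $|x-x_{T(x)}|\le h$ for all $x$, and $\mu(T^{-1}(i))=(1+o(1))/N$ uniformly in $i$.
\end{lem}

\begin{proof}
Take a maximal subset of $\M$ with mutual distances at least $h/2$, and partition $\M$ by nearest point, breaking ties in a fixed order. Each cell $A$ has diameter at most $h$ and contains the part of $\M$ within $h/4$ of its center. So $\mu(A)\ge ch^m$, and there are eventually at most $N$ cells. For $0<\eta<1$, the number $N_A$ of samples in $A$ obeys the Chernoff bound
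\[
\mathbb P\big(|N_A-N\mu(A)|\ge\eta N\mu(A)\big)\le2e^{-\eta^2N\mu(A)/3}.
\]
The sum of these bounds over all cells and all $N$ is finite. By Borel-Cantelli, almost surely $N_A=(1+o(1))N\mu(A)$ uniformly in $A$. Split each $A$ into $N_A$ Borel sets of equal measure, and assign one to each sample in $A$.
\end{proof}

We fix an outcome for which Lemma \ref{cells} holds. Everything that follows is deterministic, and $N$ is taken large. The lemma gives
\begin{equation}\label{sum}
\frac1N\sum_i\alpha_i=(1+o(1))\int\alpha_{T(x)}\,d\mu(x),\qquad\text{uniformly over all }\alpha_i\ge0 .
\end{equation}
In particular $\|\phi\|_N\to\|\phi\|$ for continuous $\phi$. Applying \eqref{sum} to the indicator of a ball gives, for each fixed $t>0$, all large $N$ and all $x\in\M$,
\begin{equation}\label{count}
c\,t^mn\le\#\{j:|x_j-x|<t\delta\}\le C\,t^mn ,
\end{equation}
with $c,C$ independent of $t$. Let $P_x$ be the orthogonal projection onto $T_x\M$.

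\begin{lem}[Moments in a small ball]\label{moments}
Let $x$ be an interior point, let $y_N\to x$ in $\M$, and put $z_j=(x_j-y_N)/\delta$. Suppose that $R>0$, $\epsilon_N\to0$, and the index sets $J=J_N$ satisfy
\[
\{j:|z_j|<R-\epsilon_N\}\subset J\subset\{j:|z_j|<R+\epsilon_N\}.
\]
Then
\[
\frac{\#J}n\to q(x)\omega R^m,\qquad\frac1n\sum_{j\in J}z_j\to0,\qquad\frac1n\sum_{j\in J}z_jz_j^\top\to q(x)\sigma R^{m+2}P_x .
\]
\end{lem}

\begin{proof}
Let $F$ be continuous and compactly supported on $\R^d$. By Lemma \ref{cells},
\[
\frac1n\sum_jF(z_j)=\delta^{-m}\int F\Big(\frac{y-y_N}\delta\Big)\,d\mu(y)+o(1).
\]
Indeed, only a set of measure $O(\delta^m)$ contributes, and replacing $x_{T(y)}$ by $y$ moves the argument of $F$ by at most $h/\delta$. Near $x$, write $\M$ as a $C^1$ graph over $T_x\M$, and let the coordinate of $y$ be that of $y_N$ plus $\delta\zeta$. Then $|\zeta|\le|y-y_N|/\delta$, the quotient $(y-y_N)/\delta$ tends to $\zeta$, and the area factor tends to $1$. By dominated convergence the right side tends to $q(x)\int_{T_x\M}F(\zeta)\,d\zeta$.

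This limiting measure gives no mass to the sphere $|\zeta|=R$. Hence, for every continuous $F$, the sum over $J$ converges to the corresponding integral over $|\zeta|<R$. Take $F=1$, $F=\zeta$ and $F=\zeta\zeta^\top$.
\end{proof}

\subsection{Pointwise energy estimates}
For smooth functions, the vertex energy converges to the continuum energy density.

\begin{lem}[Smooth functions]\label{upper}
If $\phi$ is smooth on $\R^d$, then $\E_N(\phi)\to\E(\phi)$.
\end{lem}

\begin{proof}
Fix an interior point $x$. By (T1) and (T2), Lemma \ref{moments} applies with $y_N=x_{T(x)}$, $J=\{j:j\sim T(x)\}$ and $R=\rho(x)$. Uniformly over $J$, we have $(\phi(x_j)-\phi(y_N))/\delta=D\phi(x)z_j+o(1)$. Hence $e_{T(x)}(\phi)\to a(x)|\nabla\phi(x)|^2$. By (T1) and \eqref{count}, the numbers $e_i(\phi)$ are uniformly bounded. Now use \eqref{sum} and dominated convergence.
\end{proof}

The next lemma is the heart of the proof.

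\begin{lem}[Arbitrary vectors]\label{lower}
There are functions $0\le b_N\le C$ on $\M$, with $b_N(x)\to1/a(x)$ at every interior point, having the following property. For each $u\in\R^N$ there is a Lipschitz function $v$ on $\M$ such that, almost everywhere,
\begin{equation}\label{key}
|v(x)-u_{T(x)}|^2\le C\delta^2e_{T(x)}(u),\qquad|\nabla v(x)|^2\le b_N(x)\,e_{T(x)}(u).
\end{equation}
\end{lem}

\begin{proof}
Give each vertex the slightly reduced radius
\[
s_j=\min\{\rho_{ij}:|x_i-x_j|\le\delta/\kappa\}-h/\delta\ \in[\kappa/2,1/\kappa].
\]
For $x\in\M$ put $z_j=(x_j-x)/\delta$ and $J=J(x)=\{j:|z_j|<s_j\}$, and define
\[
\psi_j=\tfrac12\big(s_j^2-|z_j|^2\big)_+,\qquad S=\sum_j\psi_j,\qquad p_j=\frac{\psi_j}S,\qquad v=\sum_jp_ju_j .
\]
By \eqref{count} we have $\#J\le Cn$ and $S\ge cn$ at every $x\in\M$. So $v$ is Lipschitz and $p_j\le C/n$.

Let $i=T(x)$ and $j\in J$. Then $|x_i-x_j|<\delta s_j+h\le\delta/\kappa$. Thus $i$ takes part in the minimum defining $s_j$, and so $i\sim j$. It follows that
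\begin{equation}\label{star}
\sum_{j\in J}(u_j-u_i)^2\le\sigma n\delta^2e_i(u).
\end{equation}
Since $|v-u_i|^2\le\sum_jp_j(u_j-u_i)^2$, the first inequality in \eqref{key} follows.

Almost everywhere, $\delta\nabla\psi_j$ equals $P_xz_j$ for $j\in J$ and vanishes for $j\notin J$. The quotient rule and $\sum_j\nabla p_j=0$ give
\[
\nabla v=\frac1{\delta S}\sum_{j\in J}(u_j-u_i)\,\xi_j,\qquad\xi_j:=P_x(z_j-p_jZ),\qquad Z:=\sum_{j\in J}z_j .
\]
Take the inner product with a unit vector, and apply Cauchy-Schwarz and \eqref{star}. This gives the second inequality in \eqref{key}, with
\[
b_N:=\frac{\sigma n}{S^2}\,\Big\|\sum_{j\in J}\xi_j\xi_j^\top\Big\|_{\rm op}.
\]
The bounds on $\#J$, $S$ and $p_j$ give $|\xi_j|\le C$ and $b_N\le C$.

Finally, fix an interior point $x$. By (T2), $s_j\to\rho(x)$ uniformly over $|z_j|\le1/\kappa$, so Lemma \ref{moments} applies with $y_N=x$ and $R=\rho(x)$. It gives
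\[
\frac Sn\to\tfrac12(\omega-m\sigma)\,q\rho^{m+2}=\sigma a,\qquad\frac Zn\to0 .
\]
Hence $\xi_j=P_xz_j+o(1)$ uniformly over $J$, and $n^{-1}\sum_J\xi_j\xi_j^\top\to\sigma aP_x$. Therefore $b_N(x)\to\sigma\cdot\sigma a/(\sigma a)^2=1/a(x)$.
\end{proof}

\subsection{Passage to the spectrum}

\begin{thm}[Spectral limit]\label{conv}
Under Assumption \ref{A}, almost surely, for every symmetric array satisfying {\rm(T1)} and {\rm(T2)}, $L_N$ converges spectrally to $\cL$. The limits $f_\ell$ form an orthonormal basis of $L^2(\mu)$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Given $\ell$ and $\epsilon>0$, choose an $\ell$-dimensional space of smooth functions on which $\E(\phi)\le(\lambda_\ell+\epsilon)\|\phi\|^2$. By Lemma \ref{upper} and polarization, the matrices of $\E_N$ and $\|\cdot\|_N^2$ on this space converge to those of $\E$ and $\|\cdot\|^2$. The min-max principle gives $\limsup\lambda_\ell^N\le\lambda_\ell$.

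\emph{Compactness.} Let $u_\ell^N$ be orthonormal eigenvectors, and let $v_\ell^N$ be the functions given by Lemma \ref{lower}. By \eqref{sum}, the integral of $e_{T(x)}(u_\ell^N)$ is $(1+o(1))\lambda_\ell^N$, which is bounded. So \eqref{key} shows that $v_\ell^N$ is bounded in $H^1$ and that $\|v_\ell^N-u_\ell^N\circ T\|\to0$. By Rellich's theorem and a diagonal argument, any subsequence has a further subsequence along which, for every $\ell$,
\[
\lambda_\ell^N\to\bar\lambda_\ell\le\lambda_\ell,\qquad v_\ell^N\rightharpoonup f_\ell\ \text{ in }H^1,\qquad u_\ell^N\circ T\to f_\ell\ \text{ in }L^2(\mu).
\]
By \eqref{sum} and polarization, the $f_\ell$ are orthonormal. Applying \eqref{sum} to $(u_\ell^N-\phi)^2$ shows that $u_\ell^N\to f_\ell$ in the sense of Definition \ref{def}.

\emph{Lower bound.} The gradient estimate in \eqref{key} and the inequality $2st\le s^2+t^2$ give
\[
2a\,\nabla v_\ell^N\cdot\nabla f_\ell-b_Na^2|\nabla f_\ell|^2\le e_{T(x)}(u_\ell^N).
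\]
Integrate against $\mu$. The first term tends to $2\E(f_\ell)$ by weak convergence, and the second to $\E(f_\ell)$ by dominated convergence. Hence
\begin{equation}\label{squeeze}
\E(f_\ell)\le\bar\lambda_\ell\le\lambda_\ell .
\end{equation}

Suppose inductively that $f_1,\dots,f_{\ell-1}$ are eigenfunctions for $\lambda_1,\dots,\lambda_{\ell-1}$. The minimum of $\E$ over unit functions orthogonal to them is $\lambda_\ell$, and is attained only at eigenfunctions for $\lambda_\ell$. So \eqref{squeeze} forces $\bar\lambda_\ell=\lambda_\ell$ and $\cL f_\ell=\lambda_\ell f_\ell$. Every eigenvalue occurs with its full multiplicity, so the $f_\ell$ form a basis. As the initial subsequence was arbitrary, $\lambda_\ell^N\to\lambda_\ell$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Bandwidths computed from the data}
Theorem \ref{main} is stated, as in \cite{BS}, for a given function $\rho$. In practice $q^{-1/m}$ is replaced by the distance $d_j$ from $x_j$ to its $k$th nearest neighbor. The same lemmas cover this case when $k$ grows.

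\begin{cor}[Empirical CkNN]
Let $k/\log N\to\infty$ and $k/N\to0$, and put $r=(k/(\omega N))^{1/m}$. Join $x_i$ and $x_j$ when $|x_i-x_j|<\delta_0\sqrt{d_id_j}$, where $\delta=\delta_0r$ satisfies Assumption \ref{A}; any constant $\delta_0>0$ will do. Then Theorem \ref{main}(a) and (c) hold with $\rho=q^{-1/m}$.
\end{cor}

\begin{proof}
Almost surely, \eqref{count} and Lemma \ref{moments} also hold with $r$ in place of $\delta$ and $k/\omega$ in place of $n$. By \eqref{count}, the ratios $d_j/r$ are bounded above and away from zero. If $x_{j_N}$ tends to an interior point $x$, Lemma \ref{moments} shows that $B(x_{j_N},Rr)$ contains $(q(x)R^m+o(1))k$ samples, for each $R>0$. Hence $d_{j_N}/r\to q(x)^{-1/m}$. Thus $\rho_{ij}=\sqrt{d_id_j}/r$ satisfies (T1) and (T2).
\end{proof}

\section{Conclusion}\label{sec:concl}

We have derived the geometric consistency and uniqueness of CkNN on compact manifolds from a binomial tail bound, three local moments, and the pointwise inequality \eqref{key}. Since the thresholds enter only through (T1) and (T2), the geometric mean plays no special role. The maximum and the minimum, which give the two usual symmetrizations of nearest neighbor graphs, lead to the same limit. The argument does not address error rates, fixed $k$, or the conjectures of \cite{BS} on noncompact manifolds and higher homology.

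\end{document}
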